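\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsthm, amsmath, amsfonts}
\usepackage{mathrsfs}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\kup}{\trianglelefteq}
\newcommand{\leE}{\leqslant_{\mathrm{E}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the Meyer--Ritchie density problem for honest elementary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
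We give a negative answer to the question, going back to A.\,R.\,Meyer and D.\,M.\,Ritchie (1972), of whether the majorization order $\ll$ on the honest elementary degrees is dense. The counterexample is built from the running times of halting computations, a tool also used in E.\,A.\,Kolmakov's version of Shavrukov's non-isomorphism theorem. We then show that density fails at both ends of every pair $\dg a \ll \dg b$, that there are intervals on which $\ll$ is well-founded of any prescribed recursive rank, and that containing a dense $\ll$-chain is a $\Sigma^1_1$-complete property of an interval. For the honest $\alpha$-elementary degrees we prove that majorization is dense exactly when $\alpha > \omega$.
\end{abstract}

\section{Introduction}

The honest elementary degrees originate in the work of Meyer and Ritchie \cite{MeRi72} on the classification of recursive functions by their computation time. In the terminology of \cite{KSW12, Shaf17}, a function $f \colon \nat \to \nat$ is \emph{honest} if
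\begin{enumerate}
	\item $f$ is nondecreasing,
	\item $f(x) \ge 2^x$ for all $x$,
	\item the graph of $f$ is a Kalm\'ar elementary relation.
\end{enumerate}
The last condition says that $f(x)$ can be computed in time elementary in the value $f(x)$. We write $f \leE g$ if $f$ is elementary in $g$. The equivalence classes of honest functions under this preorder are the \emph{honest elementary degrees}. They form a distributive lattice $\cH$, whose operations are induced by $\max$ and $\min$. By the growth theorem of Kristiansen \cite{Kris96} (see also \cite[Section 2]{Shaf17}), the order of $\cH$ depends only on rates of growth. Here $g^{(k)}$ is the $k$th iterate of $g$.

\begin{theorem}\label{th:growth}
	For honest $f$ and $g$ we have $f \leE g$ if and only if there is a $k$ such that $f(x) \le g^{(k)}(x)$ for all $x$.
\end{theorem}

One of the basic facts about this order is due to Machtey \cite{Mach75}.

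\begin{theorem}\label{th:machtey}
	If $\dg a < \dg b$ in $\cH$, then $\dg a < \dg c < \dg b$ for some $\dg c \in \cH$.
\end{theorem}

The levels of subrecursive hierarchies are usually separated in a stronger sense, namely, a single function from the higher level outgrows the entire lower level. This is expressed by the \emph{majorization order}:
$$
f \ll g \iff \exists k\, \forall m\ \left(f^{(m)}(x) \le g^{(k)}(x) \text{ for almost all } x\right).
$$
It induces a strict partial order on $\cH$, which can also be defined in terms of universal functions and is the hypothesis of several cupping and non-capping theorems (see \cite{KSW12, Shaf17}). The \emph{density problem} asks whether Theorem \ref{th:machtey} holds for $\ll$: given $\dg a \ll \dg b$, is there always a $\dg c$ with $\dg a \ll \dg c \ll \dg b$? The problem goes back to \cite[Section 4]{MeRi72}. We take its formulation from Shafer \cite[Section 3]{Shaf17}, who records it as open, and we know of no later progress. The difficulty lies in honesty. If $g(x)$ is roughly $d(x)$ iterations of $f$, one would like to interpolate by stopping after far fewer iterations, but the number $d(x)$ may be unknown until all of them have been carried out.

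Our solution shares ingredients with an argument from provability logic. Shavrukov \cite{Shav93} proved that the diagonalizable algebras of $\mathsf{PA}$ and $\mathsf{ZF}$ are not isomorphic. His argument was refined by Adamsson \cite{Adam11} and then by Kolmakov \cite{Kolm21}, who showed that an epimorphism between two such algebras bounds a whole class of functions, infinitely often, by a fixed iterate of a reflection function. Two ideas drive these proofs. The running times of computations from a nonrecursive r.e.\ set infinitely often exceed any total recursive overhead. By Blum's compression \cite{Blum67}, running times can moreover be made to match a prescribed honest bound. We use simple forms of both facts in studying the function
$$
f^*(x) = \min \{\Phi(n) \mid n \in K,\ f^{(n+1)}(x) \le \Phi(n)\},
$$
where $K$ is the halting set and $\Phi(n)$ is the running time of the $n$th computation.

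Our main result (Theorem \ref{th:main}) is that $f \ll f^*$ for every honest $f$, and that no honest function lies $\ll$-between them. This solves the density problem. It follows that each pair $\dg a \ll \dg b$ contains such a gap starting at $\dg a$ and another one ending at $\dg b$. The construction can be iterated into the transfinite (Theorem \ref{th:rank}). We obtain intervals of $\cH$ on which $\ll$ is well-founded, and their ranks turn out to be exactly the recursive ordinals. Finally, we consider the honest $\alpha$-elementary degrees of Kristiansen, Schlage-Puchta and Weiermann \cite{KSW12}, where the case $\alpha = \omega$ gives $\cH$. For every $\alpha > \omega$ the density problem has a positive solution (Theorem \ref{th:alpha}).

Section 2 fixes the notation. In Section 3 we define the functions $\sD_u$, of which $f^*$ is a special case, and establish their main property. Section 4 contains the solution of the density problem, its transfinite version and the corollaries. Section 5 deals with the $\alpha$-elementary degrees.

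\section{Preliminaries}

We write $\exp(x)$ for $2^x$, and $f \le g$ if $f(x) \le g(x)$ for all $x$. A function $g$ \emph{dominates} $f$ if $f(x) \le g(x)$ for almost all $x$. We freely use the closure of elementary functions and relations under bounded quantification, bounded search and bounded recursion. We also use the fact that the elementary functions are those computable in elementary time. Each unary elementary function is bounded by some $\exp^{(c)}$, and $\exp^{(c)} \le h^{(c)}$ for every honest $h$. Rational numbers, finite sets and ordinals below $\varepsilon_0$ are coded in the standard way.

The graph of $f$ is elementary if and only if the relation $f(x) \le y$ is. A family $(u_i)$ of honest functions is \emph{uniformly honest} if the relation $u_i(x) \le y$ is elementary in $i, x, y$. Honest functions are closed under $\max$, $\min$ and composition. The iterates $f^{(n+1)}$ of an honest $f$ form a uniformly honest family, since all intermediate values are bounded by the last one.

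\begin{lemma}\label{lm:envelope}
	Let $h_0$ have an elementary graph and satisfy $h_0 \ge \exp$. Then the function $h(x) = \min \{h_0(x') \mid x' \ge x\}$ is honest, $h \le h_0$, and $h$ dominates each nondecreasing function dominated by $h_0$.
\end{lemma}
\begin{proof}
	Clearly, $h$ is nondecreasing and $\exp \le h \le h_0$. We have $h(x) \le y$ if and only if $h_0(x') \le y$ for some $x'$ with $x \le x' \le y$, which is an elementary condition. If $w$ is nondecreasing and $w(x') \le h_0(x')$ for all $x' \ge x$, then $w(x) \le h(x)$.
\end{proof}

We say that $g$ \emph{majorizes} $f$ if $g$ dominates every iterate of $f$. Thus $f \ll g$ means that some iterate of $g$ majorizes $f$. It majorizes $f$ \emph{effectively} if there is a total recursive function $M$ such that $f^{(m)}(x) \le g(x)$ for all $x \ge M(m)$. For example, the \emph{jump} $f'(x) = f^{(x+1)}(x)$ is honest and majorizes $f$ effectively.

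If an honest $g$ dominates $f$, then $f \le g^{(k)}$ for some $k$. Together with Theorem \ref{th:growth} this shows that $\ll$ is well defined on degrees, that $\dg a \ll \dg b$ implies $\dg a < \dg b$, and that $\dg a \le \dg c \ll \dg d \le \dg b$ implies $\dg a \ll \dg b$. An \emph{interpolant} for a pair $\dg a \ll \dg b$ is a degree $\dg c$ with $\dg a \ll \dg c \ll \dg b$. If $\ll$ is well-founded on the interval $[\dg a, \dg b]$, then for $\dg c$ in this interval we put
$$
\rk_{\dg a}(\dg c) = \sup \{\rk_{\dg a}(\dg d) + 1 \mid \dg a \le \dg d \ll \dg c\}.
$$
In particular, $\rk_{\dg a}(\dg b) = 1$ means that $\dg a \ll \dg b$ and there is no interpolant.

Fix a standard numbering of Turing machines and an elementary pairing bijection $\la e, i \ra$ with elementary projections. For $n = \la e, i \ra$ define
$$
\Phi(n) = n + \text{the number of steps made by machine $e$ on input $n$},
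$$
provided that this computation halts, and let $K$ be the domain of $\Phi$. The relation $\Phi(n) = z$ is elementary, and $n \le \Phi(n)$. The set $K$ is r.e. It is not recursive, for if machine $e$ halted exactly on the complement of $K$, then $\la e, 0 \ra$ would belong to $K$ if and only if it did not.

\section{Halting time $\Phi(n)$ and the functions $\sD_u$}

In \cite{Shav93, Kolm21} compression provides a function whose complexity is elementarily equivalent to a given honest (there, cumulative) bound. We shall choose programs rather than functions, so only the easy half of this statement is needed.

\begin{lemma}\label{lm:compress}
	For each elementary relation $R(n, z)$ there are $e, c \in \nat$ with the following property. If $n = \la e, i \ra$ and $z$ is the least number such that $z \ge n$ and $R(n, z)$, then $n \in K$ and
	$$
	z \le \Phi(n) \le \exp^{(c)}(z).
	$$
\end{lemma}
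\begin{proof}
	Let machine $e$, on input $n$, test $R(n, n), R(n, n+1), \dots$ in turn and halt at the first success. It makes at least $z - n$ steps, which gives the lower bound. It performs at most $z + 1$ tests, each in time elementary in $z$, which gives the upper bound.
\end{proof}

Call a uniformly honest family $u = (u_n)_{n \in \nat}$ \emph{ascending} if $u_n \le u_{n+1}$ for all $n$. For such a family define
$$
\sD_u(x) = \min \{\Phi(n) \mid n \in K,\ u_n(x) \le \Phi(n)\}.
$$
The trade-off between the index of a computation and its running time is reminiscent of Levin's universal search \cite{Lev73}.

\begin{lemma}\label{lm:D}
	For each ascending family $u$, the function $\sD_u$ is total, honest and dominates every $u_m$.
\end{lemma}
\begin{proof}
	If $\sD_u(x)$ were undefined, the total recursive function $n \mapsto u_n(x)$ would bound $\Phi$ on $K$, and $K$ would be recursive. The set over which the minimum is taken shrinks as $x$ grows, so $\sD_u$ is nondecreasing. Also $\sD_u \ge u_0 \ge \exp$. Since $n \le \Phi(n)$, we have
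	$$
	\sD_u(x) \le y \iff \exists n, z \le y \left(\Phi(n) = z \land u_n(x) \le z\right),
	$$
	so the graph is elementary.

	Now fix $m$, and let $x$ exceed $\Phi(n)$ for each of the finitely many $n \in K$ with $n < m$. If the minimum defining $\sD_u(x)$ is attained at $n$, then $\Phi(n) \ge u_n(x) > x$, whence $n \ge m$. Therefore $\sD_u(x) \ge u_n(x) \ge u_m(x)$.
\end{proof}

To refute $h \ll g$ we must bound \emph{each} iterate of $g$ infinitely often by some iterate of $h$. A bound on $g$ at infinitely many points does not iterate, so we use a hereditary form of it. For honest $g$ and $h$ we say that $h$ \emph{keeps up with} $g$, and write $g \kup h$, if for every infinite elementary set $Y$ there is a $c$ such that
$$
g(y) \le h^{(c)}(y) \quad \text{for infinitely many } y \in Y.
$$

\begin{lemma}\label{lm:keep}
	The following hold for honest functions.
	\begin{itemize}
		\item[$(i)$] If $g \kup h$, then $g^{(k)} \kup h$ for each $k \ge 1$.
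		\item[$(ii)$] If $g \leE h$, then $g \kup h$. If $g_1 \leE g \kup h \leE h_1$, then $g_1 \kup h_1$.
		\item[$(iii)$] If $g \kup h$, then $h \not\ll g$.
		\item[$(iv)$] If $g \kup h$ and $g_1 \leE h$, then $\max(g, g_1) \kup h$.
	\end{itemize}
\end{lemma}
\begin{proof}
	We prove $(i)$ by induction on $k$. Assume $g^{(k)} \kup h$ and let $Y$ be an infinite elementary set. Choose $c$ such that the set
	$$
	Y' = \{y \in Y \mid g^{(k)}(y) \le h^{(c)}(y)\}
	$$
	is infinite. This set need not be elementary, but its image $Z = \{h^{(c)}(y) \mid y \in Y'\}$ is, because
	$$
	z \in Z \iff \exists y \le z \left(y \in Y \land h^{(c)}(y) = z \land g^{(k)}(y) \le z\right).
	$$
	Since $Z$ is infinite and $g \kup h$, there is a $d$ such that $g(z) \le h^{(d)}(z)$ for infinitely many $z \in Z$. If $z = h^{(c)}(y)$ is such an element, with $y \in Y'$, then
	$$
	g^{(k+1)}(y) \le g(z) \le h^{(d)}(z) = h^{(c+d)}(y).
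	$$
	Distinct $z$ come from distinct $y$, so $g^{(k+1)} \kup h$.

	Point $(ii)$ follows from $(i)$ and Theorem \ref{th:growth}. For $(iii)$, suppose that $g^{(k)}$ majorizes $h$. By $(i)$ with $Y = \nat$ there is a $c$ such that $g^{(k)}(y) \le h^{(c)}(y) < h^{(c+1)}(y)$ for infinitely many $y$, a contradiction. For $(iv)$, take $l$ with $g_1 \le h^{(l)}$ and replace the constant $c$ by $\max(c, l)$.
\end{proof}

The next proposition is the main property of $\sD_u$. In its proof the $n$th computation waits until $h$ overtakes $u_n$ and then halts, so that $\sD_u$ stops together with $h$.

\begin{proposition}\label{prop:step}
	Let $u$ be an ascending family, and let $h_0, h$ be honest. If $u_n \kup h_0$ for all $n$ and $h_0 \ll h$, then $\sD_u \kup h$.
\end{proposition}
\begin{proof}
	By Lemma \ref{lm:keep}$(ii)$ we may replace $h$ by one of its iterates, so assume that $h$ majorizes $h_0$. Let $Y$ be an infinite elementary set. For each $n$ there is a $d$ such that $u_n(y) \le h_0^{(d)}(y)$ for infinitely many $y \in Y$. Hence
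	\begin{equation}\label{eq:overtake}
	u_n(y) \le h(y) \quad \text{for infinitely many } y \in Y.
	\end{equation}
	Apply Lemma \ref{lm:compress} to the elementary relation
	$$
	R(n, z) \iff \exists y \le z \left(y \in Y \land n \le y \land h(y) = z \land u_n(y) \le z\right)
	$$
	to obtain $e$ and $c$. Let $n = \la e, i \ra$ for an arbitrary $i$. By \eqref{eq:overtake} there is a $z \ge n$ with $R(n, z)$. Take the least such $z$ and a corresponding $y$. Then $n \in K$ and $u_n(y) \le z \le \Phi(n)$, so $\Phi(n)$ is one of the candidates in the definition of $\sD_u(y)$. Consequently,
	$$
	\sD_u(y) \le \Phi(n) \le \exp^{(c)}(h(y)) \le h^{(c+1)}(y).
	$$
	The constant $c$ does not depend on $i$, and $y \ge \la e, i \ra$. So this inequality holds for infinitely many $y \in Y$.
\end{proof}

We close the section with a positive result, which shows that something nonrecursive must enter any counterexample to density. Dense chains of honest classes go back to \cite{MeRi72}, and we claim no novelty for the construction. We include it because a uniform version is needed later. Let $Q$ be the set of rationals $r$ with $0 < r \le 1$.

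\begin{proposition}\label{prop:dense}
	Let $f$ and $g$ be honest, and let $g$ majorize $f$ effectively. Then there is a uniformly honest family $(g_r)_{r \in Q}$ such that $f \le g_r$, each $g_r$ majorizes $f$ and all $g_q$ with $q < r$, and $g$ dominates $g_1$.
\end{proposition}
\begin{proof}
	Let $M$ witness effective majorization. Put $\mu(0) = 0$. Put $\mu(\ell + 1) = \mu(\ell) + 1$ if the computation of $M(\mu(\ell) + 3)$ halts within $\ell$ steps with a value at most $\ell$, and $\mu(\ell + 1) = \mu(\ell)$ otherwise. The function $\mu$ is elementary and unbounded, and $M(\mu(\ell) + 2) < \ell$ whenever $\mu(\ell) \ge 1$.

	Let $a_\ell = f^{(\ell)}(0)$, and let $\ell(x)$ be the least $\ell$ with $x \le a_\ell$. Define
	$$
	s_r(\ell) = \ell + 1 + \lfloor \mu(\ell)^r \rfloor, \qquad g_r(x) = a_{s_r(\ell(x))}.
	$$
	The functions $g_r$ are nondecreasing, the relation $g_r(x) \le y$ is elementary in $r, x, y$, and $g_r(x) \ge a_{\ell(x)+1} \ge f(x)$. So the family is uniformly honest.

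	Now write $\ell = \ell(x)$, and let $x$ be so large that $\mu(\ell) \ge 1$. Then $x > a_{\ell - 1} \ge \ell - 1 \ge M(\mu(\ell) + 2)$, whence
	$$
	g(x) \ge f^{(\mu(\ell) + 2)}(a_{\ell - 1}) = g_1(x).
	$$
	For fixed $m$ and $r$ we have $f^{(m)}(x) \le a_{\ell + m} \le g_r(x)$ for almost all $x$. Finally, let $q < r$ and $\ell_i = s_q^{(i)}(\ell)$, so that $g_q^{(m)}(x) = a_{\ell_m}$ for $m \ge 1$. We have $\ell_{i+1} - \ell_i \le 2\mu(\ell_i)^q$. Since $\mu$ grows by at most one at a time, it follows that $\mu(\ell_{i+1}) \le 3\mu(\ell_i)$. Therefore
	$$
	\ell_m - \ell \le 2m \cdot 3^m \mu(\ell)^q.
	$$
	For fixed $m$ and almost all $x$ this is at most $\lfloor \mu(\ell)^r \rfloor$, and then $g_q^{(m)}(x) \le g_r(x)$.
\end{proof}

\section{The non-density theorem and its corollaries}

Let us first compare the above construction with the proof of \cite[Theorem 4]{Kolm21}. There a homomorphism introduces a total recursive overhead $j(n)$ about which nothing is known. One passes to those elements $n$ of a nonrecursive r.e.\ set whose running time is at least $j(n)$, and on them the overhead is absorbed by a bound independent of $n$. In our setting the overhead is the number of iterations of $f$, and the minimum defining $f^*$ ranges over exactly those computations that absorb it. Compression then makes such computations halt where a given competitor $h$ does. In both arguments the result is an inequality that holds infinitely often, and this is all that is needed to refute majorization.

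For an honest $f$ we have $f^* = \sD_u$, where $u_n = f^{(n+1)}$.

\begin{theorem}\label{th:main}
	For every honest $f$, the function $f^*$ is honest and majorizes $f$. Every honest $h$ with $f \ll h$ keeps up with $f^*$. In particular, there is no honest $h$ with $f \ll h \ll f^*$, and $\ll$ is not dense on $\cH$.
\end{theorem}
\begin{proof}
	The first claim is Lemma \ref{lm:D}. Since $f^{(n+1)} \kup f$ for all $n$, Proposition \ref{prop:step} with $h_0 = f$ shows that $f \ll h$ implies $f^* \kup h$. By Lemma \ref{lm:keep}$(iii)$ we then have $h \not\ll f^*$.
\end{proof}

Gaps of this kind occur inside every pair, and at either end of it.

\begin{corollary}\label{cor:ends}
	Let $\dg a \ll \dg b$.
	\begin{itemize}
		\item[$(i)$] There is a $\dg c \le \dg b$ such that $\dg a \ll \dg c$ and this pair has no interpolant.
		\item[$(ii)$] There is a $\dg d \ge \dg a$ such that $\dg d \ll \dg b$ and this pair has no interpolant.
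	\end{itemize}
\end{corollary}
\begin{proof}
	Choose $f \in \dg a$ and $g \in \dg b$ such that $g$ majorizes $f$. For $(i)$, let $\dg c$ be the degree of $\min(f^*, g)$. This function majorizes $f$, and an interpolant for $\dg a \ll \dg c$ would also be one for $f \ll f^*$.

	For $(ii)$, put $b_j = g^{(j)}(0)$ and
	$$
	h(x) = \max\left(\{f(x)\} \cup \{b_{j+1} \mid f^*(b_j) \le x\}\right).
	$$
	The function $h$ is nondecreasing and $h \ge f$. Its graph is elementary, since $h(x) \le y$ is equivalent to
	$$
	f(x) \le y \land \forall j, b \le x \left(g^{(j)}(0) = b \land f^*(b) \le x \to g(b) \le y\right).
	$$
	Let $\dg d$ be the degree of $h$.

	We check that $h \ll g$. Fix $m$, and let $j$ be so large that $f^{(m)}(b_j) < f^*(b_j)$ and $f^{(m)}(b_j) \le b_{j+1}$. If $b_j \le x \le f^{(m)}(b_j)$, then $f^*(b_i) \le x$ implies $i < j$, so $h(x) = f(x)$. Hence $h^{(m)}(b_j) = f^{(m)}(b_j) \le b_{j+1}$. For $b_{j-1} < x \le b_j$ this gives $h^{(m)}(x) \le b_{j+1} \le g^{(2)}(x)$. Thus $g^{(2)}$ majorizes $h$.

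	Next, let $b_j \le x < b_{j+1}$. By the definition of $h$ we have $h(f^*(x)) \ge b_{j+1}$ and $h(f^*(b_{j+1})) \ge b_{j+2} \ge g(x)$. So $g \le (h \circ f^*)^{(2)}$, and therefore $g \leE \max(f^*, h)$.

	Suppose now that $h \ll w$ for an honest $w$. Then $f \ll w$, so $f^* \kup w$ by Theorem \ref{th:main}. Points $(iv)$ and $(ii)$ of Lemma \ref{lm:keep} give $g \kup w$, and point $(iii)$ gives $w \not\ll g$.
\end{proof}

Theorem \ref{th:main} also has a proof-theoretic form. For a $\Sigma_1$-sound extension $U$ of elementary arithmetic $\EA$, let $\cF(U)$ be its class of unary provably total computable functions. Write $U \ll V$ if some function from $\cF(V)$ dominates all functions from $\cF(U)$. For an honest $f$, let $T_f$ be $\EA$ with an axiom asserting the totality of $f$, whose graph is defined by an elementary formula. It is a standard consequence of Herbrand's theorem that $\cF(T_f)$ contains all iterates of $f$ and that each of its members is bounded by one of them (see \cite{Bek97}).

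\begin{corollary}\label{cor:theories}
	For every honest $f$ we have $T_f \ll T_{f^*}$, and there is no $\Sigma_1$-sound extension $U$ of $\EA$ with $T_f \ll U \ll T_{f^*}$.
\end{corollary}
\begin{proof}
	The first claim holds since $f^*$ majorizes $f$. Assume that $U$ is as stated. Some function from $\cF(U)$ dominates all iterates of $f$. Let $\exists w\, \delta(x, y, w)$, with $\delta$ elementary, be a definition of it whose totality is provable in $U$. Let $h_0(x)$ be the least $z \ge 2^x$ such that $\exists y, w \le z\, \delta(x, y, w)$. Then $h_0$ has an elementary graph, belongs to $\cF(U)$ and dominates all iterates of $f$.

	Lemma \ref{lm:envelope} gives an honest $h \le h_0$ which majorizes $f$. Since $h$ is nondecreasing, $h^{(m)} \le h_0^{(m)}$ for all $m$. The functions $h_0^{(m)}$ belong to $\cF(U)$, so they are all dominated by a single iterate of $f^*$. Thus $f \ll h \ll f^*$, contrary to Theorem \ref{th:main}.
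\end{proof}

We now iterate the construction along a linear order. Proposition \ref{prop:step} says that one $\ll$-step suffices to keep up with one more level. This bounds the length of all $\ll$-chains in the resulting interval, whether or not they are effectively given.

\begin{theorem}\label{th:rank}
	Let $f$ and $g$ be honest, let $g$ majorize $f$ effectively, and let $\dg a$ be the degree of $f$. For each r.e.\ set $L \subseteq Q \setminus \{1\}$ there are honest functions $f_r$, $r \in Q$, with the following properties, where $\dg b_L$ is the degree of $f_1$.
	\begin{itemize}
		\item[$(i)$] Each $f_r$ majorizes $f$ and all $f_q$ with $q \in L$ and $q < r$. Moreover, $f_1 \leE g$.
		\item[$(ii)$] If $L$ is well-ordered of type $\gamma$, then $\ll$ is well-founded on $[\dg a, \dg b_L]$ and
		$$
		1 + \gamma \le \rk_{\dg a}(\dg b_L) \le \gamma + 1.
		$$
	\end{itemize}
	A program for $f_1$ can be computed from an index of $L$.
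\end{theorem}
\begin{proof}
	Let $(g_r)$ be the family from Proposition \ref{prop:dense}. Let $L_n$ consist of those $q \in L$ which have code at most $n$ and are enumerated within $n$ steps. We want the functions $f_r$ to satisfy
	\begin{equation}\label{eq:hier}
	\begin{gathered}
	v_{r,n} = \max\left(\{f\} \cup \{f_q \mid q \in L_n,\ q < r\}\right), \qquad u_{r,n} = v_{r,n}^{(n+1)},\\
	f_r = \min(g_r, \sD_{u_r}), \quad \text{where } u_r = (u_{r,n})_{n \in \nat}.
	\end{gathered}
	\end{equation}
	As $L$ need not be well-ordered, we first define the relation $G(r, x, y)$ intended to mean $f_r(x) \le y$. It holds if and only if one of the following is true:
	\begin{itemize}
		\item[(a)] $g_r(x) \le y$;
		\item[(b)] there are $n \in K$ with $\Phi(n) \le y$ and numbers $t_0, \dots, t_{n+1} \le \Phi(n)$ such that $x \le t_0$ and, for each $i \le n$, we have $f(t_i) \le t_{i+1}$ and $G(q, t_i, t_{i+1})$ for all $q \in L_n$ with $q < r$.
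	\end{itemize}
	Clause (b) refers only to triples $(q, x', y')$ with $q \in L_y$, $q < r$ and $x', y' \le y$. The clauses for these triples refer to triples from the same finite set with a smaller first coordinate. So this is a recursion along the finite order $L_y \cup \{r\}$, and it determines $G$ uniquely. The table of the required values has size polynomial in $y$, and each entry is obtained from the earlier ones by an elementary test. Hence $G$ is elementary, and a decision procedure for it is obtained effectively from an index of $L$.

	The relation $G(r, x, y)$ is preserved when $x$ decreases or $y$ increases. It follows from $g_r(x) \le y$ and implies $f(x) \le y$. Therefore the functions
	$$
	f_r(x) = \min\{y \mid G(r, x, y)\}
	$$
	form a uniformly honest family, $f \le f_r \le g_r$, and $G(r, x, y)$ is equivalent to $f_r(x) \le y$. Define $v_{r,n}$ and $u_{r,n}$ from them as in \eqref{eq:hier}. Each $u_r$ is an ascending family. By monotonicity, numbers $t_i$ as in (b) exist if and only if $u_{r,n}(x) \le \Phi(n)$. Thus (b) says that $\sD_{u_r}(x) \le y$, and \eqref{eq:hier} holds.

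	Let us prove $(i)$. Fix $q \in L$ with $q < r$. For all large $n$ the function $u_{r,n}$ bounds both $f^{(n+1)}$ and $f_q^{(n+1)}$. By Lemma \ref{lm:D}, $\sD_{u_r}$ majorizes $f$ and $f_q$. The function $g_r$ majorizes them too, because $f_q \le g_q$. Hence so does $f_r$. The same argument shows that $f_r$ majorizes $f$ if there is no such $q$. Also, $f_1 \le g_1 \leE g$.

	Now let $L$ be well-ordered of type $\gamma$. Consider an honest $h$ with $f \leE h \ll f_1$. By Lemma \ref{lm:keep}$(iii)$, $h$ does not keep up with $f_1$. Let $r(h)$ be the least $r \in L \cup \{1\}$ such that $h$ does not keep up with $f_r$. This number depends only on the degree of $h$. We claim that
	\begin{equation}\label{eq:incr}
	f \leE h_0 \ll h \ll f_1 \quad \Longrightarrow \quad r(h_0) < r(h).
	\end{equation}
	Put $r = r(h_0)$. For $q \in L$ with $q < r$ we have $f_q \kup h_0$, and hence $f_q \kup h$. By $(i)$, each $u_{r,n}$ has the degree of $f_q$ for the largest $q \in L_n$ below $r$, or the degree of $f$ if there is no such $q$. In both cases $u_{r,n} \kup h_0$. Proposition \ref{prop:step} yields $\sD_{u_r} \kup h$, and so $f_r \kup h$. This proves \eqref{eq:incr}.

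	All terms but the first of a $\ll$-descending sequence in $[\dg a, \dg b_L]$ are $\ll \dg b_L$. So \eqref{eq:incr} shows that $\ll$ is well-founded on this interval. By induction on $r(h)$, the rank of the degree of $h$ is at most the order type of $\{q \in L \mid q < r(h)\}$, which is at most $\gamma$. Hence $\rk_{\dg a}(\dg b_L) \le \gamma + 1$. Finally, $f$ and the functions $f_q$, $q \in L$, form a $\ll$-chain of type $1 + \gamma$ below $f_1$, which gives the lower bound.
\end{proof}

In the next two corollaries we take $g$ to be the jump $f'$, and we denote its degree by $\dg a'$. Note that the set of programs computing honest functions is arithmetical, as are the relations $\leE$ and $\ll$ on it.

\begin{corollary}\label{cor:ranks}
	For every $\dg a \in \cH$, the ordinals of the form $\rk_{\dg a}(\dg b)$ are exactly the recursive ordinals. Each of them is attained by some $\dg b \le \dg a'$.
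\end{corollary}
\begin{proof}
	An arithmetical well-founded relation has recursive rank, by $\Sigma^1_1$-boundedness (see \cite{Sacks90}). Conversely, each recursive ordinal $\gamma$ is the order type of an r.e.\ set $L \subseteq Q \setminus \{1\}$, and then $\rk_{\dg a}(\dg b_L) \ge \gamma$. The range of a rank function is an initial segment of the ordinals, so some $\dg b \in [\dg a, \dg b_L]$ has rank $\gamma$.
\end{proof}

{\em Remark.} The levels of the familiar transfinite hierarchies are very sensitive to the choice of ordinal notations (see \cite{Fef62}). The degree $\dg b_L$ may also depend on how $L$ is presented. Its rank, however, is defined without reference to notations, and Theorem \ref{th:rank} determines it up to one from the order type of $L$.

\begin{corollary}\label{cor:complete}
	Fix $\dg a \in \cH$, and consider the programs computing honest functions of degree $\dg b \ge \dg a$. The set of those for which $\ll$ is well-founded on $[\dg a, \dg b]$ is $\Pi^1_1$-complete. The set of those for which $[\dg a, \dg b]$ contains a $\ll$-chain isomorphic to the rationals is $\Sigma^1_1$-complete.
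\end{corollary}
\begin{proof}
	The upper bounds are immediate from the definitions. Given a $\Pi^1_1$ set $P$, take uniformly recursive linear orders $A_n$ such that $n \in P$ if and only if $A_n$ is well-ordered. Let $B_n$ be the set of finite subsets of $A_n$, where $s < t$ if the largest element of the symmetric difference of $s$ and $t$ belongs to $t$. If $A_n$ is well-ordered, then so is $B_n$. Otherwise the finite subsets of a descending sequence in $A_n$ are ordered like the dyadic rationals in $[0, 1)$.

	Uniformly in $n$, embed $B_n$ recursively into $Q \setminus \{1\}$ and apply Theorem \ref{th:rank} to the image $L$. If $n \in P$, then $\ll$ is well-founded on $[\dg a, \dg b_L]$. If $n \notin P$, this interval contains a $\ll$-chain isomorphic to the rationals. This gives both reductions.
\end{proof}

\section{Honest $\alpha$-elementary degrees}

In this section finite iteration is replaced by transfinite iteration. We recall the definitions from \cite{KSW12}, as presented in \cite[Sections 4 and 5]{Shaf17}. The \emph{norm} of an ordinal below $\varepsilon_0$ is defined on Cantor normal forms by $N(0) = 0$ and
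$$
N(\omega^{\beta_1} + \dots + \omega^{\beta_k}) = k + N(\beta_1) + \dots + N(\beta_k).
$$
There are finitely many ordinals of each norm, and their codes are elementarily bounded in the norm. For an honest $f$ put $f^{[0]} = f$ and, for $\beta > 0$,
$$
f^{[\beta]}(x) = \max \{f^{[\delta]}(f^{[\delta]}(x)) \mid \delta < \beta,\ N(\delta) \le N(\beta) + x\}.
$$
We call the ordinals $\delta$ occurring here \emph{admissible} for $\beta$ and $x$. Each $f^{[\beta]}$ is honest. For finite $k$ we have $f^{[k]} = f^{(2^k)}$, and hence $f^{[\omega]}(x) \ge f^{(2^{x+1})}(x)$.

Let $\alpha \le \varepsilon_0$ be of the form $\omega^\xi$ with $\xi > 0$. By the generalized growth theorem of \cite{KSW12}, an honest $f$ is \emph{$\alpha$-elementary in} an honest $g$ if and only if $f \le g^{[\beta]}$ for some $\beta < \alpha$. This relation is a preorder, and its degrees form a lattice $\cH_\alpha$ with joins given by $\max$. We write $f \ll_\alpha g$ if there is a $\gamma < \alpha$ such that $g^{[\gamma]}$ dominates $f^{[\beta]}$ for all $\beta < \alpha$. This depends only on the degrees of $f$ and $g$. For $\alpha = \omega$ we recover $\cH$ and $\ll$.

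We need two properties of transfinite iteration, its uniformity and its locality.

\begin{lemma}\label{lm:uniform}
	If a family $(u_s)$ is uniformly honest, then so is the family $(u_s^{[\beta]})$, indexed by $s$ and $\beta < \varepsilon_0$.
\end{lemma}
\begin{proof}
	Call a finite set $C$ of triples $(\beta, x, y)$ an \emph{$s$-computation} if each of its triples satisfies one of the following conditions. Either $\beta = 0$ and $u_s(x) = y$, or $\beta > 0$, for each admissible $\delta$ the set $C$ contains triples $(\delta, x, z_\delta)$ and $(\delta, z_\delta, y_\delta)$, and $y$ is the maximum of the $y_\delta$. This is an elementary property of $s$ and $C$. By induction on $\beta$, each triple of an $s$-computation satisfies $u_s^{[\beta]}(x) = y$.

	Conversely, if $u_s^{[\beta]}(x) = y$, then unfolding the definition gives an $s$-computation containing $(\beta, x, y)$. In it the last two entries of all triples are at most $y$. Passing from a triple to one of those it refers to strictly decreases the difference of these two entries and raises the norm by at most $y$. So all norms are at most $N(\beta) + y^2$, and the code of the computation is elementarily bounded in $\beta$ and $y$.
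\end{proof}

\begin{lemma}\label{lm:local}
	Let $h$ and $F$ be honest, and let $h(y) \le F(y)$ whenever $a \le y < b$. If $x \ge a$ and $F^{[\beta]}(x) \le b$, then $h^{[\beta]}(x) \le F^{[\beta]}(x)$.
\end{lemma}
\begin{proof}
	We use induction on $\beta$. For $\beta = 0$ note that $x < F(x) \le b$. For $\beta > 0$, let $\delta$ be admissible and put $y = F^{[\delta]}(x)$. Then $a \le y < F^{[\delta]}(y) \le b$. The induction hypothesis, applied at $x$ and at $y$, gives
	$$
	h^{[\delta]}(h^{[\delta]}(x)) \le h^{[\delta]}(y) \le F^{[\delta]}(y) \le F^{[\beta]}(x). \qedhere
	$$
\end{proof}

To construct an interpolant we guess how large the next step of $g$ will be, and lower the guess after each failure. The number of consecutive failures is finite but not bounded by a constant. Theorem \ref{th:main} shows that in $\cH$ this obstacle cannot be avoided. For $\alpha > \omega$ the failures can be absorbed into the single iterate $g^{[\omega]}$.

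\begin{theorem}\label{th:alpha}
	The order $\ll_\alpha$ is dense on $\cH_\alpha$ if and only if $\alpha > \omega$.
\end{theorem}
\begin{proof}
	The case $\alpha = \omega$ is Theorem \ref{th:main}. Let $\alpha > \omega$ and $f \ll_\alpha g$. Replacing $g$ by some $g^{[\gamma]}$ with $\gamma < \alpha$, we may assume that $g$ dominates every honest function which is $\alpha$-elementary in $f$. Put
	\begin{align*}
	F_s &= \max \{f^{[\beta]} \mid \beta < \alpha,\ N(\beta) \le s\},\\
	G_s &= \max \{F_s^{[\beta]} \mid \beta < \alpha,\ N(\beta) \le s\}.
	\end{align*}
	Both families are uniformly honest by Lemma \ref{lm:uniform}, and $F_s \le F_{s+1}$. Each $G_s$ is $\alpha$-elementary in $f$, and so is dominated by $g$.

	Let $b_j = g^{(j)}(0)$. Define numbers $s_j$ recursively, starting from $s_0 = 0$. Call $j$ \emph{good} if $G_{s_j}(b_j) \le b_{j+1}$. Put $s_{j+1} = s_j + 1$ if $j$ is good, and $s_{j+1} = \max(s_j - 1, 0)$ otherwise.

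	For each $S$, almost all $j$ with $s_j \le S$ are good. Hence $s_j$ eventually exceeds $S$ and from some point on never falls below $S$. Thus $s_j \to \infty$. Moreover, for all large $j$ there is a good $i$ with $j \le i \le 2j$. Indeed, otherwise we would have $s_{j + s_j} = 0$, because $s_j \le j$.

	Define $h_0(x) = F_{s_j}(x)$ for $b_j \le x < b_{j+1}$. Computing $s_j$ involves only the numbers $b_0, \dots, b_j \le x$, so $h_0$ has an elementary graph. Since $s_j \to \infty$, the function $h_0$ dominates each $F_s$. By Lemma \ref{lm:envelope} there is an honest $h \le h_0$ which also dominates each $F_s$. Hence $f \ll_\alpha h$.

	It remains to show that $h \ll_\alpha g$. Fix $\beta < \alpha$. Given a large $x$, let $j$ be least with $b_j \ge x$, so that $j \le x$. Choose a good $i$ with $j \le i \le 2j$. As $x$ is large, $N(\beta) \le s_i$, and therefore
	$$
	F_{s_i}^{[\beta]}(b_i) \le G_{s_i}(b_i) \le b_{i+1}.
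	$$
	We have $h(y) \le F_{s_i}(y)$ for $b_i \le y < b_{i+1}$. Lemma \ref{lm:local} now gives
	$$
	h^{[\beta]}(x) \le h^{[\beta]}(b_i) \le b_{i+1} \le g^{(2x+1)}(x) \le g^{[\omega]}(x).
	$$
	So $g^{[\omega]}$ dominates every $h^{[\beta]}$ with $\beta < \alpha$. Since $\omega < \alpha$, we obtain $h \ll_\alpha g$.
\end{proof}

In particular, the orders $(\cH, \ll)$ and $(\cH_\alpha, \ll_\alpha)$ are not elementarily equivalent for any $\alpha > \omega$. Our arguments treat majorization as a primitive relation, and we do not know how much of it can be recovered from the lattice order.

\begin{question}
	Is $\ll$ first-order definable in the lattice $(\cH, \le)$?
\end{question}

\end{document}
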